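# A short proof that admission control needs logarithmic lookahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu (2015) proved that, in the admission control model of Spencer, Sudan and Xu, a lookahead window shorter than a small multiple of $\ln\frac1{1-\lambda}$ leaves the optimal average queue length at $\Theta(\ln\frac1{1-\lambda})$. We prove this theorem in about a page, using only flow balance, memorylessness and Markov's inequality. The lower bound is explicit and applies directly to every feasible policy. In a separate section we find the exact critical window constant, which answers a question of Xu.

## 1. Model and results

### The model

We use the model of [1, 2], with the definitions of [2]. Fix $p\in(0,1)$, let $\lambda\in(1-p,1)$, and write
$$\mu=1-p,\qquad \nu=\lambda+\mu<2,\qquad \varepsilon=1-\lambda,\qquad L=\ln(1/\varepsilon).$$

Jobs and service tokens arrive as independent Poisson processes of rates $\lambda$ and $\mu$. Let $Z_n$ be the time of the $n$th event of either kind, with $Z_0=0$. Put $R_n=1$ if this event is a job and $R_n=-1$ if it is a token.

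Each job is admitted or diverted on arrival. Let $H_n$ indicate that event $n$ is a diverted job. A token removes one job from the queue, and is *wasted* if the queue is empty. Let $I_n$ indicate that event $n$ is a wasted token. The queue length $Q_n$ just after event $n$ satisfies
$$Q_n=Q_{n-1}+R_n-H_n+I_n. \tag{1}$$
As in [1], we take $Q_0=0$. (In Section 2, an initial queue of finite mean would only add a constant to (3) and a transient phase to the threshold policy.)

Let $\mathcal F_t$ be generated by the input up to time $t$ and by any independent randomness that the policy uses. A policy has *lookahead* $W\ge0$ if each $H_n$ is $\mathcal F_{Z_n+W}$-measurable. It may be randomized, history-dependent and non-stationary. It is *feasible* if
$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N \mathbb E H_n\le \frac p\nu ,$$
and its average queue length is
$$q=\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\mathbb E Q_n .$$
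Let $\mathcal Q^*(\lambda,W)$ be the infimum of $q$ over feasible policies with lookahead $W$.

### Previous results

Spencer, Sudan and Xu [1] showed that $\mathcal Q^*(\lambda,0)\sim L/\ln(1/\mu)$ as $\lambda\to1$. They also showed that there is a constant $c_h$ such that $\mathcal Q^*(\lambda,W_\lambda)\to(1-p)/p$ whenever $W_\lambda\ge c_hL$. Xu proved the following converse, which settled a conjecture of [1].

**Theorem 1** (Xu [2, Theorem 1]). *Fix $p\in(0,1)$. There is $c_l>0$ such that, if $W_\lambda\le c_l\ln\frac1{1-\lambda}$ for all $\lambda$ sufficiently close to $1$, then*
$$\mathcal Q^*(\lambda,W_\lambda)=\Theta\Big(\ln\frac1{1-\lambda}\Big)\qquad\text{as }\lambda\to1 .$$

The proof in [2] has eight lemmas and two propositions. It first obtains a stationary optimal policy from the theory of constrained Markov decision processes on Polish spaces. It then builds a family of sample paths from five events, estimates their probabilities by a functional law of large numbers and large deviations, and bounds the number of diversions on these paths by contradiction. The survey [3] quotes the theorem from [2], and I know of no other proof.

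### What is new

The main contribution is the proof of Theorem 1 in Section 2, which needs none of those steps. The lower bound comes from one inequality, valid for all $\lambda\in(1-p,1)$ and all $W\ge 0$.

**Proposition 2.** *Every feasible policy with lookahead $W$ and average queue length $q<\infty$ satisfies*
$$1-\lambda\ \ge\ \Big(\frac{1-p}{2}\Big)^{2q+8W+1}. \tag{2}$$

Two ideas come from [2]: a feasible policy can waste very few tokens, and a burst of tokens beyond the window cannot be foreseen. Draining a short queue by an unlikely run of events is also a familiar route to logarithmic lower bounds without lookahead; for such bounds see Neely [4] and Tan and Srikant [5].

The simplification is that the policy's decisions never need to be analysed. Whatever the policy does, the queue at the end of the window is at most the present queue plus the number of events in the window. This bound is independent of all later input.

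Section 3 is a supplement and is not used for Theorem 1. Xu [2, Section 5] asked whether the constants $c_l$ and $c_h$ coincide. We show that their optimal values both equal $1/\big(p\ln\frac1{1-p}\big)$.

## 2. Proof of Theorem 1

Let $K_n$ be the number of events in the window $(Z_n,Z_n+W]$, so that $\mathbb EK_n=\nu W\le 2W$. Causality and the strong Markov property of the Poisson input at the stopping time $Z_n+W$ give the following fact.

> **(M)** $Q_n$ and $K_n$ are $\mathcal F_{Z_n+W}$-measurable. The types of the events after time $Z_n+W$ are i.i.d. and independent of $\mathcal F_{Z_n+W}$. Each is a token with probability $\mu/\nu$.

**Proof of Proposition 2.** We bound the frequency of waste,
$$w=\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mathbb EI_n,$$
from both sides.

*Step 1: feasibility makes waste rare.* Summing (1) and taking expectations gives
$$\sum_{n=1}^N\mathbb EI_n=\mathbb EQ_N+\sum_{n=1}^N\mathbb EH_n-N\,\frac{\lambda-\mu}{\nu}. \tag{3}$$
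By the definition of $q$, we have $\mathbb EQ_N\le q+1$ for infinitely many $N$. Divide (3) by $N$ and let $N\to\infty$ along these values. Feasibility gives
$$w\le\frac{p-(\lambda-\mu)}{\nu}=\frac\varepsilon\nu. \tag{4}$$

*Step 2: a short queue forces waste.* Let $m=\lfloor 2q+8W\rfloor+1$. Suppose that $Q_n+2K_n<m$ and that the first $m$ events after time $Z_n+W$ are all tokens. At time $Z_n+W$ the queue holds at most $Q_n+K_n<m-K_n$ jobs. Events $n+K_n+1,\dots,n+m$ are $m-K_n$ consecutive tokens, so the last of them is wasted. By (M) and Markov's inequality,
$$\mathbb EI_{n+m}\ \ge\ \Big(\frac\mu\nu\Big)^m\,\mathbb P(Q_n+2K_n<m)\ \ge\ \Big(\frac\mu\nu\Big)^m\Big(1-\frac{\mathbb EQ_n+4W}{m}\Big).$$
Average over $n$. Since $q+4W<m/2$, we get $w\ge\frac12(\mu/\nu)^m$.

Combining the two steps and using $\nu<2$,
$$\varepsilon\ \ge\ \nu w\ \ge\ \frac\mu2\Big(\frac\mu\nu\Big)^{m-1}\ \ge\ \Big(\frac\mu2\Big)^{m}\ \ge\ \Big(\frac\mu2\Big)^{2q+8W+1}.\qquad\blacksquare$$

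**Lower bound in Theorem 1.** Put $\kappa=\ln(2/\mu)$ and $c_l=1/(16\kappa)$. If $W\le c_lL$, taking logarithms in (2) gives
$$\mathcal Q^*(\lambda,W)\ \ge\ \frac{L}{2\kappa}-4W-\frac12\ \ge\ \frac{L}{4\kappa}-\frac12 .$$

**Upper bound in Theorem 1.** As in [1], use a threshold policy, which needs no lookahead. Divert a job exactly when it finds at least
$$M=\Big\lceil \frac{L}{\ln(\lambda/\mu)}\Big\rceil$$
jobs in the queue. Then $(Q_n)$ is a birth–death chain on $\{0,\dots,M\}$ with stationary law $\pi_k\propto(\lambda/\mu)^k$, so $\pi_0\le(\mu/\lambda)^M\le\varepsilon$. The frequency of waste converges to $\pi_0\mu/\nu\le\varepsilon/\nu$. By (3), the frequency of diversion converges to a limit that is at most $(\lambda-\mu+\varepsilon)/\nu=p/\nu$. The policy is therefore feasible, and $\mathcal Q^*(\lambda,W)\le M=O(L)$ for every $W$. $\blacksquare$

This completes the proof of Theorem 1.

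## 3. Supplement: the exact constant

**Theorem 3.** *Let $c^*=1/\big(p\ln\frac1{1-p}\big)$, and let $\lambda\to1$.*

*(a) If $W_\lambda/L\to c\in[0,\infty)$, then $\mathcal Q^*(\lambda,W_\lambda)/L\to p\,(c^*-c)^+$.*

*(b) If $\liminf W_\lambda/L>c^*$, then $\mathcal Q^*(\lambda,W_\lambda)\to(1-p)/p$.*

Since $\mathcal Q^*$ is non-increasing in $W$, Theorem 1 holds for every positive $c_l<c^*$, and the result of [1] holds for every $c_h>c^*$. To first order, each unit of lookahead saves $p$ units of queue length until the window reaches $c^*L$.

Write $d=\lambda-\mu$ and $\rho=\mu/\lambda$, and keep $M$ from Section 2. Then $\rho^M\le\varepsilon$, and as $\lambda\to1$ we have $d\to p$ and $M/L\to pc^*$. Define
$$S_n=R_1+\dots+R_n,\qquad \Delta_n=S_{n+K_n}-S_n,\qquad D_n=\max_{j\ge n}\,(S_n-S_j).$$
Thus $\Delta_n$ is the net input in the window, with $\mathbb E\Delta_n=dW$, and $D_n$ is the largest future drop of the walk $S$. The gambler's ruin formula gives
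$$\mathbb P(D_n\ge x)=\rho^x\quad(x=0,1,2,\dots),\qquad \mathbb ED_n=\mu/d. \tag{5}$$

### 3.1 Lower bounds

Fix a feasible policy with $q<\infty$. Since the queue is nonnegative, (1) implies that, for all $n$ and $m$,
$$\sum_{i=n+1}^{n+m}I_i\ \ge\ \max_{0\le j\le m}(S_n-S_{n+j})-Q_n. \tag{6}$$

**Part (b).** Take expectations in (6), average over $n$, and use (4). For every $W$ and $m$ this gives
$$\mathcal Q^*(\lambda,W)\ge \mathbb E\max_{0\le j\le m}(-S_j)-m\varepsilon/\nu .$$
The expectation is continuous in $\lambda$. Let $\lambda\to1$ and then $m\to\infty$. By monotone convergence and (5) at $\lambda=1$, we obtain $\liminf\mathcal Q^*\ge(1-p)/p$.

**Part (a).** We repeat Step 2, replacing the run of tokens by an arbitrary descent of the walk. Assume $d\ge p/2$, and set
$$x=\lceil q+dW+\mu/d\rceil+1,\qquad m=\lceil4x^2/d\rceil\le 9x^2/p .$$

First, $S$ reaches $-x$ within $m$ steps with probability at least $\rho^x/2$. Indeed, a path stopped on first reaching $-x$ has $\rho^x$ times the probability that it has when the up and down probabilities are swapped. The swapped walk reaches $-x$ in mean time $\nu x/d\le m/2$, and so does so within $m$ steps with probability at least $1/2$.

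Next, let $G_n=\{Q_n+\Delta_n<x,\ K_n\le m\}$, which belongs to $\mathcal F_{Z_n+W}$. Apply Markov's inequality to the nonnegative variables $Q_n+\Delta_n+D_n$ and $K_n$. Since $W\le x/d$, we have $2W/m\le1/(2x)$, and so
$$\mathbb P(G_n)\ge1-\frac{\mathbb EQ_n+dW+\mu/d}{x}-\frac1{2x}.$$
By the choice of $x$, the averages of $\mathbb P(G_n)$ have lower limit at least $1/(2x)$.

Suppose $G_n$ occurs and the walk drops by $x$ within $m$ steps after event $n+K_n$. Then, by (6), one of the events $n+1,\dots,n+2m$ is a wasted token. Using (M) and averaging over $n$ gives $2mw\ge\rho^x/(4x)$. By (4),
$$\varepsilon\ \ge\ \frac{\nu\rho^x}{8mx}\ \ge\ \frac{\mu p}{72}\cdot\frac{\rho^x}{x^3}.$$
If $x\le M$, then $\ln x=O(\ln L)$, and taking logarithms gives $x\ge M-O(\ln L)$. This bound is trivial if $x>M$. Hence
$$\mathcal Q^*(\lambda,W)\ \ge\ M-dW-O(\ln L),$$
where the implied constant depends only on $p$. Together with $\mathcal Q^*\ge0$, this proves the lower bound in (a).

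### 3.2 A matching policy

Divert a job arriving as event $n$ exactly when both of the following hold:

- **(i)** $Q_{n-1}+S_j-S_n\ge0$ for all $n\le j\le n+K_n$;
- **(ii)** $Q_{n-1}+\Delta_n\ge M$.

These conditions say that, if this job is diverted and all later jobs are admitted, then no token in the window is wasted and the window ends with at least $M$ jobs queued. The policy has lookahead $W$. For $W=0$ it is the threshold policy of Section 2.

**Feasibility.** Let
$$V_n=\sum_{i=1}^nI_i+(D_n-Q_n)^+ .$$
This is the total number of tokens that would ever be wasted if no job were diverted after event $n$. From (1) and $D_{n-1}=(D_n-R_n)^+$, we see that $V_n-V_{n-1}$ equals $1$ if $H_n=1$ and $D_n>Q_{n-1}$, and equals $0$ otherwise.

In the first case, event $n$ is a job and $Q_{n-1}+S_j-S_n\le-1$ for some $j\ge n$. By (i), $j>n+K_n$. By (ii), $S_j-S_{n+K_n}\le-(M+1)$. So, by (M) and (5), this case has probability at most $(\lambda/\nu)\rho^{M+1}\le\varepsilon/\nu$. Since $V_0=D_0$,
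$$\sum_{n=1}^N\mathbb EI_n\le\mathbb EV_N\le\frac\mu d+\frac{N\varepsilon}\nu .$$
Now (3) gives $\sum_{n=1}^N\mathbb EH_n\le\mu/d+Np/\nu$, so the policy is feasible.

**Queue length.** If event $k$ is an admitted job, then (i) or (ii) fails at $k$, and hence
$$Q_k=Q_{k-1}+1\le\max(D_k,\,M-\Delta_k).$$
Let $T_{k,n}$ be the number of tokens among events $k+1,\dots,n$, and note that $D_k\le D_n+T_{k,n}$. If $Q_n>0$ and $k\le n$ is the last admission, then $Q_n=Q_k-T_{k,n}$. In all cases, therefore,
$$Q_n\le D_n+\max_{1\le k\le n}\,(M-\Delta_k-T_{k,n})^+. \tag{7}$$

Fix $\theta\in(0,\frac12]$ and put $\beta=\big(1-\frac\mu2(1-e^{-2\theta})\big)^{1/2}<1$, which does not depend on $\lambda$. The variable $T_{k,n}$ is binomial with $n-k$ trials and success probability $\mu/\nu>\mu/2$, so
$$\mathbb Ee^{-2\theta T_{k,n}}\le\beta^{2(n-k)}.$$
Since $e^u\le1+u+u^2$ for $|u|\le1$,
$$\mathbb Ee^{-2\theta\Delta_k}=\exp\big(W[\lambda(e^{-2\theta}-1)+\mu(e^{2\theta}-1)]\big)\le e^{-2\theta(d-4\theta)W}.$$
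The Cauchy–Schwarz inequality then gives
$$\mathbb Ee^{\theta(M-\Delta_k-T_{k,n})}\le\beta^{\,n-k}\,e^{\theta(M-(d-4\theta)W)}.$$

For any random variables $X_k$, Jensen's inequality gives $\theta\,\mathbb E\max_kX_k^+\le\ln\big(1+\sum_k\mathbb Ee^{\theta X_k}\big)$. Applying this to (7) bounds $\mathbb EQ_n$ uniformly in $n$, and yields
$$\mathcal Q^*(\lambda,W)\ \le\ \frac\mu d+\frac1\theta\ln\Big(1+\frac{e^{\theta(M-(d-4\theta)W)}}{1-\beta}\Big). \tag{8}$$

In case (a), inequality (8) gives $\limsup\mathcal Q^*/L\le\big(pc^*-(p-4\theta)c\big)^+$. Letting $\theta\to0$ proves the upper bound.

In case (b), we can fix $\theta$ so small that $M-(d-4\theta)W_\lambda\to-\infty$. Then (8) gives $\limsup\mathcal Q^*\le(1-p)/p$. This proves Theorem 3. $\blacksquare$

## References

[1] J. Spencer, M. Sudan and K. Xu. Queuing with future information. *Annals of Applied Probability* 24(5) (2014), 2091–2142. arXiv:1211.0618.

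[2] K. Xu. Necessity of future information in admission control. *Operations Research* 63(5) (2015), 1213–1226. arXiv:1506.04263.

[3] N. Walton and K. Xu. Learning and information in stochastic networks and queues. arXiv:2105.08769 (2021).

[4] M. J. Neely. Super-fast delay tradeoffs for utility optimal fair scheduling in wireless networks. *IEEE Journal on Selected Areas in Communications* 24(8) (2006), 1489–1501.

[5] B. Tan and R. Srikant. Online advertisement, optimization and stochastic networks. arXiv:1009.0870 (2010).
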